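\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\hd}{\dim_\textup{H}}
\newcommand{\bd}{\dim_\textup{B}}
\newcommand{\ubd}{\overline{\dim}_\textup{B}}
\newcommand{\lbd}{\underline{\dim}_\textup{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}

\title{The box dimensions of overlapping \\ self-affine sponges in $\mathbb{R}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

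\begin{document}

\maketitle

\begin{abstract}
We give a formula for the box dimension of self-affine sets generated by generalised permutation matrices. It is valid in every ambient dimension and allows arbitrary overlaps, provided that the distinct maps in each coordinate projection have growth exponent at most $1$. As a consequence, the box dimension exists for every such set of Hausdorff dimension less than $1$. Examples show that neither threshold can be raised. We also determine which triples of Hausdorff, lower box and upper box dimensions occur when the Hausdorff dimension is less than $1$. The main step uses the product formula to construct subsystems which carry the dimension and are free in every coordinate.
\\ \\
\emph{Mathematics Subject Classification} 2020: primary: 28A80, 37C45, secondary: 11G50.
\\ \\
\emph{Key words and phrases}: self-affine sponge, box dimension, exact overlaps, product formula.
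\end{abstract}

\section{Introduction} \label{intro}

Two results from 2026 have changed what one can expect to prove about the box dimensions of exceptional self-affine sets:

\begin{enumerate}
\item The exact overlaps conjecture on the line was proved by OpenAI \cite{openai} and by Kittle and Kogler \cite{kk}. Rapaport \cite{rapaport2} extended it to diagonal systems which have no exact overlaps in any coordinate. This leaves the exceptional systems, where coincidences between projected maps determine the dimension.
\item Banaji \cite{banaji} disproved the folklore conjecture that every self-affine set has a box dimension. His example is generated by diagonal matrices in $\R^3$, so there can be no box dimension formula covering all exceptional systems.
\end{enumerate}

We find a formula on the whole of one side of a sharp threshold. The sets we consider are the \emph{self-affine sponges} of Fraser and Jurga \cite{fj}, that is, attractors of systems whose linear parts are generalised permutation matrices, now in any dimension $d$. Two difficulties have to be overcome:

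\begin{enumerate}
\item The dimension cannot be obtained by substituting the dimensions of the projections into a modified singular value function. Fraser and Jurga showed that this prediction can be too large in $\R^3$, even when the projections are well separated.
\item In a projection, many words may define the same map, and distinct maps may be extremely close together. The exact overlaps theorem deals with the second phenomenon, but only for Bernoulli measures. An optimal cover does not come with a Bernoulli measure, and concatenating its words can create new coincidences.
\end{enumerate}

Our responses are as follows:

\begin{enumerate}
\item To each set of coordinates we attach a series, summed over the \emph{distinct} projected maps. The dimension is found by minimising over all exponents for which a chain of these series converges.
\item We select words whose letter counts grow almost linearly and append a short common suffix to them. The product formula then shows that the resulting maps are free in every coordinate at once, see Proposition \ref{free}. This step makes no assumption on the system.
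\end{enumerate}

Theorem \ref{main} gives the box dimension of every sponge whose coordinate projections have growth exponent at most $1$. It follows that the folklore conjecture is true for sponges of Hausdorff dimension less than $1$, and that every counterexample among sponges has a coordinate projection of growth exponent greater than $1$. Theorem \ref{counter} shows that counterexamples appear immediately above the threshold. Theorem \ref{triples} solves \cite[Open Problem 1.6]{banaji} for sponges of Hausdorff dimension less than $1$.

We do not obtain a formula for general sponges above the threshold, and we do not know whether the threshold persists for arbitrary linear parts. We also leave open the conjecture, recalled in \cite{fj}, that the quasi-Assouad and box dimensions of self-similar subsets of the line agree. Our argument avoids it.

Section \ref{prel} contains background and the results we quote. Sections \ref{sponges} and \ref{series} introduce sponges and their growth series, and Section \ref{results} states the theorems. The dimension formula is proved in Sections \ref{notation} to \ref{lb}. Section \ref{small} treats sponges of dimension less than $1$ and Section \ref{example} gives the examples above the threshold.

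\section{Preliminaries} \label{prel}

For a bounded set $F \subset \R^d$, write $N_\delta(F)$ for the least number of cubes of side $\delta$ which cover $F$. The lower and upper box dimensions, $\lbd F$ and $\ubd F$, are the lower and upper limits of $\log N_\delta(F)/\log(1/\delta)$ as $\delta \to 0$. When they agree we write $\bd F$. Hausdorff dimension is denoted by $\hd$.

An iterated function system (IFS) is a finite family $\{S_i\}_{i \in \I}$ of invertible affine contractions of $\R^d$, and its attractor is the non-empty compact set with $F = \bigcup_i S_i(F)$. Let $\I^*$ be the set of finite words, including the empty word. For $w = i_1 \cdots i_n$ put $S_w = S_{i_1} \circ \cdots \circ S_{i_n}$, $|w|=n$ and $w|_m = i_1 \cdots i_m$.

Falconer \cite{falconer} showed that the dimension of $F$ is typically the affinity dimension. This is now known for all systems with Zariski dense linear parts which satisfy the strong open set condition \cite{bhr, lpz}. Sponges lie at the other extreme. In the plane, box dimension formulae under successively weaker separation and alignment conditions were found in \cite{bedford, mcmullen, gl, baranski, fengwang, fraser}. In higher dimensions, Kenyon and Peres \cite{kp} treated the case of a common integer grid. Fraser and Jurga \cite{fj} gave bounds in $\R^3$, and for several classes these agree if certain dimensions of the projections agree. The work closest to ours is that of Kolossv\'ary \cite{kolossvary}. He obtained a variational formula for diagonal systems in $\R^d$ under the condition that, in each relevant projection, two first level maps either coincide or have disjoint images. Our division of a word into stages follows his. In the opposite situation, where no coordinate has exact overlaps and no two coordinates have identical contraction ratios, Rapaport \cite{rapaport2} showed that the affinity dimension (or $d$, if this is smaller) is the correct value.

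We need the exact overlaps theorem only for a common contraction ratio.

\begin{thm}[\cite{openai, kk}] \label{eoc}
Let $0<|a|<1$ and suppose that the maps $x \mapsto ax+t_i$, $1 \leq i \leq m$, freely generate a semigroup. Then the self-similar measure $\mu$ with weights $(p_i)$ has dimension
\[
\dim \mu = \min\left\{1, \ \frac{\sum_i p_i \log p_i}{\log |a|}\right\}.
\]
\end{thm}

Self-similar measures are exact dimensional \cite{fenghu}. Hence the Shannon entropy of $\mu$ with respect to a grid of side $r$ is $(\dim \mu + o(1))\log(1/r)$.

We also need the classical product formula, see \cite[Chapter 2]{lang}.

\begin{lma} \label{product}
Let $k \subset \R$ be a finitely generated field and let $a \in k$ with $0<|a|<1$. Suppose that $k$ is a number field or that $a$ is transcendental. Then there are absolute values $|\cdot|_v$ on $k$, only finitely many of them Archimedean, and weights $n_v>0$, with the following properties. For each non-zero $x \in k$ we have $|x|_v = 1$ for all but finitely many $v$, and $\sum_v n_v \log |x|_v = 0$. Moreover $|a|_v \neq 1$ for some $v$.
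\end{lma}

\begin{proof}
For a number field, take all places, weighted by their local degrees. Otherwise extend $a$ to a transcendence basis $a, x_2, \dots, x_m$ of $k$. Then $k$ is a function field in one variable over $\Q(x_2, \dots, x_m)$, and we take its places weighted by their degrees. The element $a$ is non-constant, so it has a zero.
\end{proof}

Products over conjugates have been used to separate words since Garsia \cite{garsia}, and Breuillard and Varj\'u \cite{bv} relate heights to the growth of affine semigroups. These are the sources of the idea behind Section \ref{freesec}.

\section{Self-affine sponges} \label{sponges}

From now on the linear part of each $S_i$ is a generalised permutation matrix, and $F$ is called a \emph{sponge}. Fix $c \geq 1$ so large that $Q = [-c,c]^d$ satisfies $S_i(Q) \subset Q$ for all $i$. Write $[d] = \{1, \dots, d\}$. For non-empty $J \subset [d]$ let $\pi_J$ be the projection onto the coordinates in $J$, and put $\pi_j = \pi_{\{j\}}$.

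For each word $w$ there are a permutation $\tau_w$ of $[d]$ and real numbers $a_j(w)$, $b_j(w)$ such that
\[
\pi_j S_w(x) = a_j(w) \, x_{\tau_w(j)} + b_j(w).
\]
They satisfy $\tau_{uw} = \tau_w \circ \tau_u$ and $a_j(uw) = a_j(u) a_{\tau_u(j)}(w)$. The permutations $\tau_w$ form a group $G$, since they form a finite semigroup. Put $r_j(w) = |a_j(w)|$ and $\chi_j(w) = -\log r_j(w)$. Let $\chi_{\min}$ and $\chi_{\max}$ be the least and greatest values of $\chi_j(i)$ over $j \in [d]$ and $i \in \I$.

The \emph{set} of projected maps is
\[
\Ss_J = \{\pi_J S_w : w \in \I^*\},
\]
so words defining the same map from $\R^d$ to $\R^J$ are counted once. For $j \in J$ the number $r_j(w)$ depends only on $g = \pi_J S_w$, and we denote it by $r_j(g)$.

\begin{defn}
The \emph{growth exponent} of the coordinate $j$ is
\[
\gamma_j = \inf\Big\{t : \sum_{g \in \Ss_{\{j\}}} r_j(g)^t < \infty \Big\}.
\]
The coordinate is \emph{subcritical} if $\gamma_j \leq 1$. The sponge is subcritical if all its coordinates are.
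\end{defn}

\begin{eg}[Small projections]
If $\hd \pi_j F<1$ then $j$ is subcritical, whatever the overlaps. This is proved in Lemma \ref{growth}.
\end{eg}

\begin{eg}[Shared columns]
Suppose that the matrices are diagonal and that, in each coordinate, the distinct first level maps have similarity dimension at most $1$. Then the sponge is subcritical for all values of the translations of those maps.
\end{eg}

\begin{eg}[Overlapping grids]
Suppose that the non-zero matrix entries have the form $\pm q^{-m}$, $m \in \N$, for a fixed integer $q \geq 2$, and that the translations are rational. Then $b_j(w)$ is a bounded integer multiple of $r_j(w)/M$, where $M$ is a common denominator of the translations. So $O(1/r)$ maps in $\Ss_{\{j\}}$ have ratio $r$, and the sponge is subcritical however heavily it overlaps.
\end{eg}

The proof also accommodates the traditional separation conditions.

\begin{defn}
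A non-empty set $J \subset [d]$ is \emph{separated} if there is a non-empty bounded open cuboid $O$, with sides parallel to the axes and $S_i(O) \subset O$ for all $i$, such that for all $\tau \in G$ and $i, i' \in \I$,
\[
\pi_{\tau(J)} S_i = \pi_{\tau(J)} S_{i'} \qquad \text{or} \qquad \pi_{\tau(J)} S_i(O) \cap \pi_{\tau(J)} S_{i'}(O) = \emptyset .
\]
A non-empty set $J$ is \emph{admissible} if it is a union of separated sets and subcritical coordinates.
\end{defn}

By induction on the length, the same alternative holds for any two words of equal length. Indeed, either the first letters already have disjoint projected images, or they define the same projected map and can be cancelled, with $\tau(J)$ replaced by its image under their permutation.

\section{Growth series and the dimension formula} \label{series}

For $s \in \R^d$ and non-empty $J \subset [d]$ define
\[
Z_J(s) = \sum_{g \in \Ss_J} \ \prod_{j \in J} r_j(g)^{s_j} \ \in (0,\infty].
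\]
Negative exponents are allowed. The series converges when all $s_j$ are large. For a permutation $\sigma$ of $[d]$ put $J_k^\sigma = \{\sigma(1), \dots, \sigma(k)\}$, and define
\begin{equation} \label{formula}
D_\sigma = \inf\big\{ s_1 + \cdots + s_d \ : \ Z_{J_k^\sigma}(s) < \infty \text{ for } k = 1, \dots, d \big\}, \qquad D = \max_\sigma D_\sigma .
\end{equation}
Some of the $D_\sigma$ may equal $-\infty$. By H\"older's inequality, the infimum is over a convex set.

\begin{lma} \label{twist}
If $Z_J(s) < \infty$ and $\tau \in G$, then $Z_{\tau(J)}(s \circ \tau^{-1}) < \infty$.
\end{lma}

\begin{proof}
Choose $u$ with $\tau_u = \tau$. The map $\pi_{\tau(J)} S_w \mapsto \pi_J S_{uw}$ is a well-defined injection from $\Ss_{\tau(J)}$ to $\Ss_J$. It multiplies each term of the series by the constant $\prod_{j \in J} r_j(u)^{s_j}$.
\end{proof}

\begin{rem}
Consider a Bedford--McMullen carpet on an $m \times n$ grid, $m<n$, with $N$ maps in $M$ columns. For the identity permutation the constraints are $M m^{-s_1}<1$ and $N m^{-s_1} n^{-s_2}<1$. They give the familiar value $\log M/\log m + \log(N/M)/\log n$, and the other permutation gives $-\infty$. Here the optimal $s_1$ is the dimension of a projection. The modified singular value functions of \cite{fj} always take their exponents from the dimensions of the projections, whereas \eqref{formula} allows any exponents for which the series converge.
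\end{rem}

\section{Main results} \label{results}

\begin{thm} \label{main}
Every sponge $F \subset \R^d$ satisfies
\[
\ubd F \leq D.
\]
If the sets $J_1^\sigma, \dots, J_d^\sigma$ are admissible, then
\[
\lbd F \geq D_\sigma.
\]
In particular, if $F$ is subcritical, then its box dimension exists and $\bd F = D$.
\end{thm}

For small sets, the hypothesis holds automatically.

\begin{cor} \label{threshold}
Let $F \subset \R^d$ be a sponge. If $\hd \pi_j F<1$ for every $j$, then $\bd F = D$. In particular, the box dimension of $F$ exists whenever $\hd F<1$ or $\ubd F \leq 1$.

The last assertion holds for every self-affine set whose linear parts generate a group with a finite index subgroup that is diagonalisable over $\R$.
\end{cor}

When the only coincidences are those visible at the first level, \eqref{formula} is a finite computation.

\begin{cor} \label{explicit}
Suppose that the matrices are diagonal. Suppose also that, in each coordinate, the distinct first level maps freely generate a semigroup and have similarity dimension at most $1$. Let $\I_J = \{\pi_J S_i : i \in \I\}$. Then
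\[
\bd F = \max_\sigma \ \inf \Big\{ s_1 + \cdots + s_d \ : \ \sum_{g \in \I_J} \prod_{j \in J} r_j(g)^{s_j} < 1 \text{ for } J = J_1^\sigma, \dots, J_d^\sigma \Big\}.
\]
\end{cor}

\begin{proof}
The sponge is subcritical. Freeness in each coordinate implies that $\I_J$ freely generates $\Ss_J$, so $Z_J(s)$ is a geometric series whose ratio is the displayed sum.
\end{proof}

Banaji \cite[Open Problem 1.6]{banaji} asked which triples of Hausdorff, lower box and upper box dimensions are attained by self-affine sets in $\R^d$. For sponges below the threshold the answer is as follows.

\begin{thm} \label{triples}
Let $d \geq 2$ and $0<h<1$. There is a sponge $F \subset \R^d$ with $(\hd F, \lbd F, \ubd F) = (h, \underline{b}, \overline{b})$ if and only if
\[
h \leq \underline{b} = \overline{b} < dh .
\]
\end{thm}

Finally, the number $1$ cannot be increased in the definition of subcriticality or in Corollary \ref{threshold}.

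\begin{thm} \label{counter}
For every $\eps>0$ there is a sponge $F \subset \R^3$, generated by diagonal matrices, such that $\gamma_1 < 1+\eps$, $\gamma_2 \leq 1$, $\gamma_3 \leq 1$ and
\[
\lbd F < \ubd F < 1+\eps .
\]
\end{thm}

\section{Some notation} \label{notation}

We write $A \lesssim B$ or $A = O(B)$ for an inequality which holds up to a multiplicative constant. The constant never depends on the scale or on the lengths of the words. We put $x^+ = \max\{x,0\}$, $x^- = \max\{-x,0\}$ and $\one = (1, \dots, 1)$.

A word $w$ is \emph{closed} if $\tau_w$ is the identity. A \emph{block} is a non-empty set $\B$ of non-empty closed words which have the same length and the same linear part. We write $\chi_j(\B)$ for the common value of $\chi_j(w)$. A block is \emph{$J$-disjoint} if the closed boxes $\pi_J S_w(Q)$, $w \in \B$, are pairwise disjoint. Passing to such subsystems is the device used in \cite{fj}, where it is credited to Morris, to restore multiplicativity.

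It is convenient to record the permutations by a graph. Its vertex set is $G$ and its edge set is $E = G \times \I$, where $e = (\tau,i)$ leads from $\tau$ to $\tau_i \circ \tau$. Any vertex can be reached from any other in at most $|G|$ steps. For $e=(\tau,i)$ and $j \in [d]$ put
\[
a_{e,j} = a_{\tau(j)}(i), \qquad f_{e,j}(x) = a_{e,j}\, x + b_{\tau(j)}(i).
\]
For a path $P = e_1 \cdots e_n$ put $f_{P,j} = f_{e_1,j} \circ \cdots \circ f_{e_n,j}$, and let $N(P) \in \R^E$ count the occurrences of each edge in $P$. We identify a word $w$ with the path which starts at the identity and spells $w$. This path ends at $\tau_w$, and
\[
f_{w,j}(x) = a_j(w) x + b_j(w), \qquad a_j(w) = \prod_{e \in E} a_{e,j}^{N(w)_e}.
\]

\section{Proof of upper bound in Theorem \ref{main}} \label{ub}

Let $t>D$. For each $\sigma$ fix $s^\sigma \in \R^d$ with $\sum_j s_j^\sigma < t$ and $Z_{J_k^\sigma}(s^\sigma)<\infty$ for all $k$.

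Let $\delta \in (0,1)$ and $\omega \in \I^\N$. Let $n_j$ be the least $n$ with $r_j(\omega|_n) \leq \delta$, so that
\begin{equation} \label{stop}
e^{-\chi_{\max}} \delta < r_j(\omega|_{n_j}) \leq \delta .
\end{equation}
Choose $\sigma$ with $n_{\sigma(1)} \geq \cdots \geq n_{\sigma(d)}$, and abbreviate $J_k = J_k^\sigma$ and $s = s^\sigma$. Define words $w_d, \dots, w_1$, some possibly empty, by
\[
\omega|_{n_{\sigma(k)}} = w_d w_{d-1} \cdots w_k .
\]
Let $\rho_k \in G$ be the permutation of $w_d \cdots w_{k+1}$, and let $g_k = \pi_{\rho_k(J_k)} S_{w_k}$. We call $(\sigma, (\rho_k)_k, (g_k)_k)$ the \emph{address} of $\omega$.

The coordinate $j = \sigma(l)$ belongs to $J_k$ exactly when $k \geq l$. Hence the maps $g_d, \dots, g_l$ determine $\pi_j S_{w_d \cdots w_l}$. By \eqref{stop}, all points of $F$ coded by sequences with a given address lie in one cube of side $2c\delta$. Moreover,
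\[
\prod_{k=1}^d \ \prod_{j \in J_k} r_{\rho_k(j)}(g_k)^{s_j} \ = \ \prod_{j=1}^d r_j(\omega|_{n_j})^{s_j} \ \gtrsim \ \delta^{s_1 + \cdots + s_d} \ \geq \ \delta^t .
\]
Summing over all addresses which occur gives
\[
\delta^t N_\delta(F) \ \lesssim \ \sum_\sigma \ \sum_{\rho_1, \dots, \rho_d \in G} \ \prod_{k=1}^d Z_{\rho_k(J_k^\sigma)}(s^\sigma \circ \rho_k^{-1}).
\]
The right hand side is independent of $\delta$, and it is finite by Lemma \ref{twist}. Thus $\ubd F \leq t$, and $t>D$ was arbitrary. \qed

\section{Proof of lower bound in Theorem \ref{main}} \label{lb}

We show that the divergence of $Z_J(s)$ is always witnessed by a block which is free in each coordinate. For admissible $J$ we improve this to a $J$-disjoint block. Convex duality then tells us how to combine these blocks.

\subsection{Words with almost linear letter counts}

\begin{lma} \label{straight}
Suppose that $Z_J(s) = \infty$. There are a probability vector $p \in \R^E$ and a number $h_0 \geq 0$ with
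\begin{equation} \label{equil}
h_0 \geq \sum_{j \in J} s_j \lambda_j, \qquad \text{where} \quad \lambda_j = -\sum_{e \in E} p_e \log |a_{e,j}| \geq \chi_{\min},
\end{equation}
such that for every $\eta>0$ and all sufficiently large $n$ there is a block $\A$ satisfying:
\begin{enumerate}[(a)]
\item the maps $\pi_J S_w$, $w \in \A$, are distinct, and $\log |\A| \geq n(h_0 - \eta)$;
\item each $w \in \A$ has $n \leq |w| \leq n+2|G|$, and $\|N(w|_m) - mp\|_\infty \leq \eta n$ for all $m \leq |w|$.
\end{enumerate}
\end{lma}

\begin{proof}
Call two paths $P, P'$ equivalent if they have the same length, the same initial vertex and the same terminal vertex, and $f_{P,j} = f_{P',j}$ for all $j \in J$. Order $E$, and let $\mathcal{L}_n$ be the set of paths of length $n$ which are lexicographically least in their class. Replacing a subpath by an equivalent one does not change the class of a path. So every subpath of a least path is least.

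Put $\varphi(e) = \sum_{j \in J} s_j \log |a_{e,j}|$, extend $\varphi$ additively to paths, and let $y_n = \sum_{P \in \mathcal{L}_n} e^{\varphi(P)}$. Every element of $\Ss_J$ is represented by a least path starting at the identity. Hence $\sum_n y_n \geq Z_J(s) = \infty$, and $\limsup_n n^{-1} \log y_n \geq 0$.

Let $X \subset E^\N$ be the subshift of infinite paths all of whose finite subpaths are least. It is non-empty by compactness. Let $y_m(X)$ be the sum of $e^{\varphi(P)}$ over the prefixes $P$ of length $m$ of elements of $X$. For fixed $m$, compactness gives $M$ such that the first $m$ edges of any path in $\mathcal{L}_{m+M}$ form such a prefix. Cutting long paths into pieces of length $m$ and a bounded remainder, we obtain
\[
0 \leq \limsup_{n \to \infty} n^{-1} \log y_n \leq m^{-1} \log y_m(X).
\]
So the topological pressure of $\varphi$ on $X$ is non-negative. By the variational principle and the existence of ergodic equilibrium states on subshifts \cite[Chapter 9]{walters}, there is an ergodic measure $\nu$ on $X$ whose entropy $h_0$ satisfies $h_0 + \int \varphi \, d\nu \geq 0$. With $p_e = \nu([e])$, this is \eqref{equil}.

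By the ergodic theorem and the Shannon--McMillan--Breiman theorem, for large $n$ at least $e^{n(h_0 - \eta/2)}$ paths $P \in \mathcal{L}_n$ satisfy $\|N(P|_m) - mp\|_\infty \leq \eta n/2$ for all $m \leq n$. At the cost of a factor $|G|^2(n+1)^{|E|}$, we may assume that they share their endpoints and their vector $N(P)$. Add fixed paths of length at most $|G|$ at both ends, so that they start and finish at the identity. The resulting words form a block. Their projected maps are distinct because the original paths were inequivalent.
\end{proof}

\subsection{Free subsystems} \label{freesec}

\begin{prop} \label{free}
Let $F$ be any sponge. Suppose that $Z_J(s) = \infty$, and let $\theta \in (0,1)$. There is a block $\B$ such that:
\begin{enumerate}[(i)]
\item the maps $\pi_J S_w$, $w \in \B$, are distinct;
\item for each $j \in J$, the distinct maps among $f_{w,j}$, $w \in \B$, freely generate a semigroup;
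\item $\log |\B| > \sum_{j \in J} (s_j - \theta) \chi_j(\B)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $p$, $h_0$ and $\lambda_j$ be as in Lemma \ref{straight}.

\vspace{2mm}
\noindent \emph{Step 1: a field for each coordinate.} Fix $j \in J$. For each $\tau \in G$ choose a word $u_\tau$ ending at $\tau$, taking the empty word for the identity, and put $c_\tau = a_j(u_\tau)$. For an edge $e$ from $\tau$ to $\tau'$ define
\[
\hat f_e(x) = c_\tau f_{e,j}(x/c_{\tau'}) = \hat a_e x + \hat t_e .
\]
The composition of the $\hat f_e$ along a closed word $w$ is $f_{w,j}$. Let $k_j$ be the field generated by the $\hat a_e$. It contains $a_j(w)$ for every closed $w$. Conversely, if $P$ is a path from $\tau'$ to the identity, then $\hat a_e = a_j(u_\tau e P)/a_j(u_{\tau'} P)$. So either $k_j$ is a number field, or there is a closed word $u_j$ with $a_j(u_j)$ transcendental.

Let $J'$ be the set of $j \in J$ for which $k_j$ is not a number field. For $j \in J'$, the integer vectors $(m_l)_{l \in J'}$ for which $\prod_l a_j(u_l)^{m_l}$ is algebraic form a subgroup. It contains no non-zero multiple of the $j$th basis vector, so it lies in a proper subspace. Choose a positive integer vector outside these finitely many subspaces and concatenate the corresponding powers of the $u_l$. This gives a non-empty closed word $u$ such that $a_j(u)$ is transcendental for every $j \in J'$. If $J'$ is empty, let $u$ be any non-empty closed word.

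\vspace{2mm}
\noindent \emph{Step 2: a seminorm for each coordinate.} Apply Lemma \ref{product} to $k_j$ and $a_j(u)$. For $x \in \R^E$ put
\[
\ell_v(x) = \sum_{e \in E} x_e \log |\hat a_e|_v, \qquad \|x\|_j = \sum_v n_v \ell_v(x)^+ = \sum_v n_v \ell_v(x)^- .
\]
The two sums agree by the product formula. Thus $\|\cdot\|_j$ is a seminorm, and $\|N(u)\|_j>0$ by the last assertion of Lemma \ref{product}.

Choose $\eps \in (0,1)$ such that $\eps \|N(u)\|_j < \|p\|_j$ for every $j \in J$ with $\|p\|_j>0$. Let $\kappa \in (0,1)$, to be specified in Step 3, and put
\[
q = (1+\kappa) p + \kappa \eps N(u).
\]
We claim that
\begin{equation} \label{gap}
\|q\|_j > \|p\|_j \qquad \text{for all } j \in J.
\end{equation}
If $\|p\|_j>0$, then $\|q\|_j \geq (1+\kappa)\|p\|_j - \kappa\eps\|N(u)\|_j > \|p\|_j$. If $\|p\|_j = 0$, then $\|q\|_j = \kappa \eps \|N(u)\|_j>0$.

\vspace{2mm}
\noindent \emph{Step 3: the block.} We choose $\kappa$ small, then $\eta$ small depending on $\kappa$, and then $n$ large. The implicit constants below depend on none of these three. Let $\A$ be given by Lemma \ref{straight}. Form a closed word $z$ as follows: take the first $\lfloor \kappa n \rfloor$ letters of some word of $\A$, return to the identity in at most $|G|$ steps, and then repeat $u$ exactly $\lfloor \kappa \eps n \rfloor$ times. Put $\B = \{wz : w \in \A\}$. This is a block satisfying (i), and
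\begin{equation} \label{count}
\|N(wz) - nq\|_\infty = O(\eta n) \qquad (w \in \A).
\end{equation}
In particular $\chi_j(\B) = n\lambda_j + O((\kappa + \eta) n)$. By \eqref{equil},
\[
\log |\B| - \sum_{j \in J} (s_j - \theta) \chi_j(\B) \ \geq \ n\big(\theta \chi_{\min} - O(\kappa + \eta)\big),
\]
so (iii) holds when $\kappa$ and $\eta$ are small enough.

\vspace{2mm}
\noindent \emph{Step 4: freeness.} Fix $j \in J$, and let $R \in k_j$ be the common value of $a_j(wz)$. Compositions of different lengths have different slopes, because $0<|R|<1$. Also $b_j(wz) - b_j(w'z) = b_j(w) - b_j(w')$ for $w,w' \in \A$. So if (ii) fails, there is a relation
\[
\sum_{i=0}^m R^i \big(b_j(w_i) - b_j(w_i')\big) = 0, \qquad w_i, w_i' \in \A,
\]
in which not all the differences vanish.

For $w = e_1 \cdots e_L \in \A$ we have
\begin{equation} \label{expand}
b_j(w) = \sum_{l=1}^{L} \hat a_{e_1} \cdots \hat a_{e_{l-1}} \, \hat t_{e_l}.
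\end{equation}
Fix a basis, independent of $n$, of the $k_j$-linear span of the numbers $\hat t_e$. Take a coordinate of the relation in which not all the differences vanish, and discard any initial zero terms. This gives
\begin{equation} \label{relation}
\xi_0 + R \xi_1 + \cdots + R^{m'} \xi_{m'} = 0, \qquad \xi_i \in k_j, \quad \xi_0 \neq 0.
\end{equation}
Each $\xi_i$ is a difference of two sums of the form \eqref{expand}, with the $\hat t_e$ replaced by their coordinates.

Let $V$ be the set of those $v$ which are Archimedean, or at which some $\hat a_e$ or some non-zero coordinate of some $\hat t_e$ has absolute value different from $1$. This is a finite set independent of $\kappa$, $\eta$ and $n$. For $v \notin V$ we have $\ell_v = 0$ and $|\xi_0|_v \leq 1$. For $v \in V$, Lemma \ref{straight}(b) and \eqref{count} give
\[
\log |\xi_i|_v \leq n \ell_v(p)^+ + O(\eta n), \qquad \log |R|_v = n \ell_v(q) + O(\eta n).
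\]
The number of terms in \eqref{expand} contributes $O(\log n)$, which is absorbed in the first error term.

If $\ell_v(q)<0$, then $|R|_v \leq 1/2$ once $\eta$ is small and $n$ is large. In this case \eqref{relation} gives $|\xi_0|_v \leq 2 |R|_v \max_i |\xi_i|_v$. Whatever the sign of $\ell_v(q)$, we therefore have
\[
\log |\xi_0|_v \leq n\big(\ell_v(p)^+ - \ell_v(q)^-\big) + O(\eta n) \qquad (v \in V).
\]
These bounds do not depend on the length of the relation. The product formula now yields
\[
0 = \sum_v n_v \log |\xi_0|_v \leq n\big(\|p\|_j - \|q\|_j + O(\eta)\big).
\]
For small $\eta$ this contradicts \eqref{gap}. There are finitely many $j$, so one choice of $\eta$ and $n$ works for all of them.
\end{proof}

\subsection{Separation lemma}

\begin{lma} \label{disjoint}
Let $J$ be admissible and $s \in \R^d$. Suppose that every $J$-disjoint block $\C$ satisfies
\[
\log |\C| \leq \sum_{j \in J} s_j \chi_j(\C).
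\]
Then $Z_J(s + \theta \one)<\infty$ for every $\theta \in (0,1)$.
\end{lma}

\begin{proof}
Suppose not. Proposition \ref{free} gives a block $\B$ satisfying (i), (ii) and
\begin{equation} \label{excess}
\log |\B| > \sum_{j \in J} s_j \chi_j, \qquad \text{where } \chi_j = \chi_j(\B).
\end{equation}
Let $W$ be the concatenation of $k$ independent, uniformly distributed elements of $\B$. Put
\[
Y_j = \lfloor e^{k\chi_j} b_j(W) \rfloor, \qquad Y = (Y_j)_{j \in J},
\]
and write $H$ for Shannon entropy. By (ii), $b_j(W)$ determines the $j$th coordinate map of each of the $k$ factors. By (i), the vector $(b_j(W))_{j \in J}$ therefore determines $W$. We show that $Y$ almost determines this vector.

First let $j \in J$ be subcritical. Suppose that $b_j$ takes $m$ values on $\B$, and let $H_j \leq \log m$ be the entropy of their distribution. By (ii), $\Ss_{\{j\}}$ contains $m^l$ maps of ratio $e^{-l\chi_j}$ for each $l$. So
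\[
H_j/\chi_j \leq (\log m)/\chi_j \leq \gamma_j \leq 1.
\]
By Theorem \ref{eoc}, the associated self-similar measure has dimension $H_j/\chi_j$. A random point with this law can be coupled to lie within $ce^{-k\chi_j}$ of $b_j(W)$, and hence $H(Y_j) = kH_j - o(k)$. On the other hand, (ii) gives $H(b_j(W)) = kH_j$. Since $Y_j$ is a function of $b_j(W)$,
\[
H(b_j(W) \mid Y_j) = o(k).
\]

Next let $J' \subset J$ be separated. Distinct values of $(b_j(W))_{j \in J'}$ give disjoint sets $\pi_{J'} S_W(O)$. These are translates of a box with sides comparable to $e^{-k\chi_j}$, $j \in J'$. Comparing volumes shows that $(Y_j)_{j \in J'}$ leaves only $O(1)$ possibilities for $(b_j(W))_{j \in J'}$.

Since $J$ is admissible, subadditivity of entropy gives $H(W \mid Y) = o(k)$. So $Y$ takes at least $|\B|^k e^{-o(k)}$ values. Fix an integer $L>2c+1$. A proportion at least $L^{-d}$ of these values are congruent modulo $L$ in every coordinate. Choose one word for each of them, and call the resulting block $\C$.

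Two words of $\C$ have translations differing by more than $2ce^{-k\chi_j}$ in some coordinate $j \in J$, so $\C$ is $J$-disjoint. Also $\chi_j(\C) = k\chi_j$ and $\log |\C| \geq k \log |\B| - o(k)$. For large $k$, \eqref{excess} contradicts the hypothesis.
\end{proof}

\subsection{Proof of lower bound}

Suppose that the sets $J_k = J_k^\sigma$ are admissible. We may assume that $D_\sigma>0$. Let $0<t<D_\sigma$. For a block $\C$, let $\chi^J(\C) \in \R^d$ have entries $\chi_j(\C)$ for $j \in J$ and $0$ otherwise. Let $\mathcal{K} \subset \R \times \R^d$ be the closed convex cone generated by $(-1,0)$ and the vectors
\[
\big(\log |\C|, \ \chi^{J_k}(\C)\big), \qquad 1 \leq k \leq d, \quad \C \text{ a $J_k$-disjoint block}.
\]

We claim that $(t, \one) \in \mathcal{K}$. If not, the separation theorem gives $\alpha \in \R$ and $s \in \R^d$ such that
\[
\alpha y \leq \langle s, x \rangle \quad \text{for all } (y,x) \in \mathcal{K}, \qquad \text{and} \qquad \alpha t > s_1 + \cdots + s_d.
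\]
The generator $(-1,0)$ shows that $\alpha \geq 0$. Put $s^0 = (\log |\I|/\chi_{\min}) \one$. A block of words of length $n$ has at most $|\I|^n$ elements, so $y \leq \langle s^0, x \rangle$ on $\mathcal{K}$. Adding a small multiple of $(1,s^0)$ to $(\alpha,s)$ and rescaling, we may assume that $\alpha = 1$. Lemma \ref{disjoint} then gives $Z_{J_k}(s + \theta \one)<\infty$ for all $k$ and all $\theta \in (0,1)$. Hence $D_\sigma \leq s_1 + \cdots + s_d < t$, a contradiction.

Let $0<\eps<t$. By the claim, there are sets $J(1) \supset J(2) \supset \cdots \supset J(M)$ from the chain $(J_k)$, with repetitions allowed, together with $J(m)$-disjoint blocks $\C_m$ and numbers $\beta_m \geq 0$, such that
\[
\sum_{m} \beta_m \log |\C_m| \geq t - \eps, \qquad \sum_{m \,:\, j \in J(m)} \beta_m \chi_j(\C_m) \leq 1 + \eps \quad \text{for every } j.
\]
Choose $\Delta>0$ such that, for each $m$, any two of the boxes $\pi_{J(m)} S_w(Q)$, $w \in \C_m$, are at least $\Delta$ apart in some coordinate.

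Fix $x_0 \in F$. For $T>0$ consider the points $S_W(x_0) \in F$, where $W$ ranges over the concatenations
\[
\C_1^{\lfloor \beta_1 T \rfloor} \, \C_2^{\lfloor \beta_2 T \rfloor} \cdots \C_M^{\lfloor \beta_M T \rfloor}.
\]
There are $\gtrsim e^{(t-\eps)T}$ such words. Suppose that two of them first differ in a factor from $\C_m$. The boxes of these two factors are $\Delta$ apart in some coordinate $j \in J(m)$. The common prefix has diagonal linear part and consists of factors from $\C_1, \dots, \C_m$. Since $j$ lies in each of $J(1), \dots, J(m)$, this prefix has ratio at least $e^{-(1+\eps)T}$ in the coordinate $j$. The two points are therefore at least $\Delta e^{-(1+\eps)T}$ apart.

This holds for every $T>0$, so $\lbd F \geq (t-\eps)/(1+\eps)$. Letting $\eps \to 0$ and $t \to D_\sigma$ gives $\lbd F \geq D_\sigma$. For a subcritical sponge every $J$ is admissible, which gives the last assertion of Theorem \ref{main}. \qed

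\section{Sponges of dimension less than one} \label{small}

\subsection{Proof of Corollary \ref{threshold}}

\begin{lma} \label{growth}
For every sponge and every coordinate $j$, we have $\hd \pi_j F \geq \min\{1, \gamma_j\}$.
\end{lma}

\begin{proof}
Let $t<\gamma_j$ and $\theta \in (0,1)$. Apply Proposition \ref{free} with $J = \{j\}$ and $s_j = t$. The maps $f_{w,j}$, $w \in \B$, are distinct and free, and their attractor lies in $\pi_j F$. By Theorem \ref{eoc} with equal weights, its dimension is at least $\min\{1, \log |\B|/\chi_j(\B)\} \geq \min\{1, t - \theta\}$.
\end{proof}

If $\hd \pi_j F<1$ for all $j$, the lemma shows that $F$ is subcritical, so $\bd F = D$. This applies when $\hd F<1$. If $\ubd F \leq 1$ and $\hd F \geq 1$, then all three dimensions equal $1$.

Now let $F$ be generated by maps $x \mapsto A_i x + b_i$, where the group generated by the $A_i$ has a finite index subgroup that is diagonalisable over $\R$. Choose $d$ independent lines in the dual space which this subgroup preserves. Their orbit under the whole group is finite. Let $\psi_1, \dots, \psi_m$ be unit functionals spanning the lines of the orbit. For each $i$ we have $\psi_j \circ A_i = a \psi_{j'}$ with $0<|a|<1$, where $j \mapsto j'$ is a permutation. The injective linear map $(\psi_1, \dots, \psi_m)$ therefore takes $F$ to a sponge in $\R^m$, and it preserves all three dimensions. \qed

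\subsection{Proof of Theorem \ref{triples}}

Let $F$ be a sponge with $\hd F = h \in (0,1)$. By Lemma \ref{growth}, $\gamma_j \leq h$ for every $j$, and so $\bd F = D \geq h$. We must show that $D<dh$.

Let $\C$ be a $[d]$-disjoint block. Two points of its attractor whose codings first differ at level $n+1$ are $\gtrsim e^{-n \max_j \chi_j(\C)}$ apart. The mass distribution principle gives $\log |\C| \leq h \max_j \chi_j(\C)$. Fix $\sigma$, and put
\[
s_j = h \quad (j \neq \sigma(d)), \qquad s_{\sigma(d)} = h - h\chi_{\min}/\chi_{\max}.
\]
Since $d \geq 2$,
\[
\log |\C| \ \leq \ h \sum_j \chi_j(\C) - h \min_j \chi_j(\C) \ \leq \ \sum_j s_j \chi_j(\C).
\]
By Lemma \ref{disjoint}, $Z_{[d]}(s + \theta \one)<\infty$ for all $\theta \in (0,1)$. For $k<d$, a map in $\Ss_{J_k^\sigma}$ is determined by its coordinate maps, so
\[
Z_{J_k^\sigma}(s + \theta \one) \leq \prod_{j \in J_k^\sigma} Z_{\{j\}}(s + \theta \one) < \infty .
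\]
Hence $D \leq dh - h\chi_{\min}/\chi_{\max} < dh$.

For the converse, the triple $(h,h,h)$ is attained by a self-similar Cantor set. So let $h<b<dh$. Take integers $2 \leq m_1 < \cdots < m_d$, and let $\mathcal{D} \subset \mathbb{Z}^d$ consist of the vectors $a\mathbf{e}_k$ with $1 \leq k \leq d$ and $0 \leq a<m_k$. For $\alpha \in [1,\infty)^d$, let $F_\alpha$ be the attractor of the maps
\[
x \mapsto \textup{diag}(m_1^{-\alpha_1}, \dots, m_d^{-\alpha_d})(x + y), \qquad y \in \mathcal{D}.
\]
This is a subcritical sponge.

Give $\mathcal{D}^\N$ the metric $\rho_\alpha = \max_k m_k^{-\alpha_k n_k}$, where $n_k$ is the number of initial digits of two sequences whose $k$th coordinates agree. The coding map is Lipschitz. In each coordinate the construction intervals have disjoint interiors, so the preimage of a set of diameter $\delta$ is covered by $O(1)$ sets of diameter at most $\delta$. Thus $F_\alpha$ has the same Hausdorff and box dimensions as $(\mathcal{D}^\N, \rho_\alpha)$. Both dimensions are therefore non-increasing in each $\alpha_k$, and are divided by $\lambda$ when $\alpha$ is multiplied by $\lambda \geq 1$. It follows that they are continuous in $\alpha$.

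For $\alpha = \one$, the formulae of Kenyon and Peres \cite{kp} read
\[
\hd F_{\one} = \frac{\log z_0}{\log m_1}, \qquad \bd F_{\one} = \sum_{k=1}^d \frac{\log(M_k/M_{k-1})}{\log m_k}.
\]
Here $z_{d-1} = m_d$ and $z_{k-1} = m_k - 1 + z_k^{\log m_k/\log m_{k+1}}$, while $M_0 = 1$ and $M_k = |\pi_{[k]} \mathcal{D}| \in [m_k, dm_k]$. Downward induction gives $z_k \leq (d-k)m_{k+1}$, so $\hd F_\one \leq 1 + \log d/\log m_1$. If $m_1$ is large and the $m_k$ increase quickly enough, then $\hd F_\one$ is as close to $1$, and $\bd F_\one$ as close to $d$, as we wish. Fix the $m_k$ so that $\bd F_\one/\hd F_\one > b/h$.

For $\alpha = (1,t,\dots,t)$ we have $1 \leq \hd F_\alpha \leq \bd F_\alpha \leq 1 + (d-1)/t$. By continuity, $\bd F_\alpha/\hd F_\alpha = b/h$ for some $t \geq 1$. With $\lambda = \hd F_\alpha/h>1$, the sponge $F_{\lambda\alpha}$ has the triple $(h,b,b)$. \qed

\section{Example just above the threshold} \label{example}

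We prove Theorem \ref{counter}. The mechanism is Banaji's \cite{banaji}: a Liouville translation allows information from the first stage of a word to be seen at fine scales in the first coordinate, but only for some word lengths. We adapt his example so that the other two coordinates, and the excess growth in the first, are arbitrarily small.

\subsection{Set-up}

Fix integers $q \geq 5$ and $K \geq 2$, and put $t = \sum_{l \geq 1} q^{-l!}$. Let $F \subset [0,2] \times [0,1]^2$ be the attractor of the maps
\begin{align*}
S_{a,b,c}(x,y,z) &= \left( \frac{x + a + tb}{q}, \ \frac{y}{q^K}, \ \frac{z + c}{q^{2K}} \right), && 0 \leq a<q, \quad 0 \leq b<5, \quad 0 \leq c<q^2, \\
T_e(x,y,z) &= \left( \frac{x}{q}, \ \frac{y + e}{q^K}, \ \frac{z}{q^{2K}} \right), && 0 \leq e<q^2,
\end{align*}
where the digits are integers and $T_0 = S_{0,0,0}$. Counting digits gives
\[
\gamma_1 \leq 1 + \log_q 5, \qquad \gamma_2 \leq 2/K, \qquad \gamma_3 \leq 1/K, \qquad \ubd F \leq 1 + 3/K.
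\]
Since $q$ and $K$ may be taken large, it is enough to show that $\lbd F<\ubd F$.

Put $\delta_n = q^{-2Kn}$. The $m$th partial sum of $t$ is $t_m = P/q^{m!}$, where $P \equiv 1 \pmod q$, and $|t - t_m| \leq 2q^{-(m+1)!}$.

\subsection{Proof that the box dimension does not exist}

First take $n = m!$ with $m$ large. Consider the words consisting of $n$ maps $S_{a,b,c}$, then $n$ maps $T_e$, then $(2K-2)n$ maps $S_{a,0,0}$. Apply them to the origin, which lies in $F$. The second and third coordinates of the image are multiples of $\delta_n$, and they determine the digits $e$ and $c$. With an error less than $\delta_n/4$, the first coordinate is
\[
\frac{Aq^n + PB}{q^{2n}} + \frac{A'}{q^{2Kn}},
\]
where the integers $A, B \in [0,q^n)$ and $A' \in [0,q^{(2K-2)n})$ encode the remaining digits. This number is a multiple of $\delta_n$. It determines $A'$ and $Aq^n + PB$. Reduction modulo $q^n$ then determines $B$, and hence $A$. So $F$ contains $5^n q^{(2K+3)n}$ points which are $\delta_n/2$ apart, and
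\[
\ubd F \geq \frac{2K + 3 + \log_q 5}{2K}.
\]

Now take $n = (m+1)!/3$ with $m$ large. For any coding, we record three pieces of information.
\begin{enumerate}[(a)]
\item The horizontal translation of the first $n$ maps, with $t$ replaced by $t_m$. This is a multiple of $q^{-n-m!}$ in $[0,2]$, so it has $\lesssim q^{n+m!}$ possible values. The replacement causes an error of at most $2q^{-3n}$.
\item The actions of the first $n$ maps on $(y,z)$. There are at most $(2q^2)^n$ possibilities.
\item The actions of the next $n$ maps on $(x,y)$. There are at most $(2q^2)^n$ possibilities.
\end{enumerate}
These data determine the second and third coordinates of the point to within $\delta_n$, and the first to within $O(q^{-2n})$. Such a region is covered by $\lesssim q^{(2K-2)n}$ cubes of side $\delta_n$. Therefore
\[
N_{\delta_n}(F) \lesssim q^{m!} \, 4^n q^{(2K+3)n}.
\]
Since $m! = o(n)$,
\[
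\lbd F \leq \frac{2K + 3 + \log_q 4}{2K} < \ubd F,
\]
which proves Theorem \ref{counter}. \qed

\end{document}
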